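\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{example}{Example}[section]
\newtheorem{rem}[example]{Remark}
\newtheorem{lem}[example]{Lemma}
\newtheorem{prop}[example]{Proposition}
\newtheorem{cor}[example]{Corollary}
\newtheorem{thm}[example]{Theorem}
\newtheorem{blank}[example]{}
\newenvironment{proof}{\noindent{\bf Proof} }{\hfill$\Box$\medskip}
\newcommand{\bz}{\mathbb Z}
\newcommand{\ff}{\mathbb F}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Coker}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title{\large\bf On the size of finite crossed modules,\\
and of finite models of homotopy $n$-types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to the values of the exponents, how large a finite
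simplicial group must be in order to model a homotopy $n$-type with finite
homotopy groups. For fixed $n$, the logarithm of the least order is bounded
by a polynomial in the order of the fundamental group and the logarithms of
the orders of the higher homotopy groups. A power of the order of the
fundamental group is needed even for crossed modules, and the degree of the
polynomial must grow with $n$ even for simply connected spaces. Every finite
2-type is also shown to be that of a mapping cone of classifying spaces of
finite groups.
\end{abstract}

\section*{Introduction}

Mac Lane and Whitehead \cite{MW} gave two descriptions of a connected
homotopy 2-type. One is a group $G$, a $G$-module $A$ and a class in
$H^3(G,A)$. The other is a crossed module. The second description is the one
to which the Van Kampen theorem of Brown and Higgins \cite{BH} applies, and
Brown and Wensley \cite{BW} used that theorem to calculate 2-types of mapping
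cones of classifying spaces. For finite groups their calculations yield
finite crossed modules. This led them to ask which classes in $H^3(G,A)$,
with $G$ and $A$ finite, come from finite crossed modules.

Ellis \cite{E} proved that they all do, and that the same holds in every
dimension. Call a connected $CW$-complex $X$ a {\em finite $n$-type} if its
homotopy groups are finite, and trivial above dimension $n$. A {\em model} of
$X$ is a simplicial group $\Delta$ with classifying space $B\Delta\simeq X$,
whose Moore complex $N\Delta$ is trivial in degrees $\ge n$. The {\em order}
of the model is $\prod_i|N_i\Delta|$. When $n=2$, a model amounts to a
crossed module $M\to P$, and its order is $|M||P|$. Ellis's theorem is that
every finite $n$-type has a model of finite order.

For the purposes of calculation one needs to know how large that order is.
Let $\sigma_n(X)$ be the least order of a model of $X$, and put
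$$g=|\pi_1X|,\qquad h=|\pi_2X|\cdots|\pi_nX|.$$
Logarithms are to base 2. Our principal result is the following.

\medskip\noindent{\bf Theorem A} {\em For each $n\ge2$ there is a constant
$c$ such that every finite $n$-type $X$ satisfies
$$\log\sigma_n(X)\le(g\log 2h)^c.$$}

Thus a single exponential is enough, however many Postnikov stages there are.
The next theorem shows that the form of this bound is correct. One cannot
replace $g$ by $\log g$, nor choose $c$ independently of $n$.

\medskip\noindent{\bf Theorem B} {\em {\rm(i)} There are finite $2$-types $X$
with $h=13$ and $g$ arbitrarily large, such that
$\sigma_n(X)\ge 13^{\,g^{3/7}}$ for every $n\ge 2$.

{\rm(ii)} For each $n\ge3$ there are $\epsilon>0$ and simply connected finite
$n$-types $X$ with $h$ arbitrarily large, such that
$\log\sigma_n(X)\ge\epsilon(\log h)^{(n+2)/6}$.}

\medskip
Let $s_n(t)$ be the largest value of $\sigma_n(X)$ for $gh\le t$. The
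examples in (i) occur at bounded ratios, and so for all large $t$
$$2^{\,\epsilon t^{3/7}}\le s_n(t)\le 2^{\,t^{c}},$$
where $\epsilon$ and $c$ are positive and depend only on $n$. A 3-cocycle is
a table with $g^3$ entries. The smallest crossed module with the same 2-type
can therefore be exponentially larger than the cocycle.

We also show that the induced crossed modules of \cite{BW} already account
for every finite 2-type. We write $\Gamma V$ for the cone on $V$.

\medskip\noindent{\bf Theorem C} {\em Every finite $2$-type is the $2$-type
of a mapping cone $BQ\cup\Gamma BP$ of a morphism $P\to Q$ of finite groups,
with $P$ perfect, $|P|\le h^{15g}$ and $|Q|\le gh^{15g}$. On the other hand,
if $P\to Q$ is a morphism of finite groups and $P$ is not perfect, then
$\pi_2$ of the mapping cone needs more than $g-2\sqrt g$ generators as an
abelian group, where $g$ is the order of $\pi_1$ of the cone.}

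\medskip
The closest earlier work is that of Ellis, which concerns existence. For
$n=2$, a bound as in Theorem A follows from a standard dimension shift, which
is recalled in Proposition \ref{shift}. Deng \cite{D} studies the least order
of an extension which kills a 3-dimensional class of a finite {\em abelian}
group, and notes the connection with crossed modules. We know of no earlier
bound of the form of Theorem A for general $n$, and of no earlier exponential
lower bound.

The proof of Theorem A does not climb the Postnikov tower, since a dimension
shift at each stage would cost a further exponential each time. We use the
connectivity theorem of Curtis \cite{C} to reach a finitely generated
nilpotent-by-finite simplicial group in one step, and then factor out
contractible central subgroups. Theorem B(i) uses Frattini extensions, in the
manner of Gasch\"utz \cite{G}. Theorem B(ii) is a counting argument. We do
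not determine the best exponents; the gaps which remain are stated at the end
of the paper.

\section{Crossed modules and simplicial groups}

This section collects the known results which we use.

Groups act on the right. A crossed module $\mu:M\to P$ has central kernel. It
determines a 2-type with $\pi_1=\Cok\mu$ and $\pi_2=\Ker\mu$, whose Postnikov
invariant is the class of the crossed module in $H^3(\Cok\mu,\Ker\mu)$. A
morphism of crossed modules which is the identity on kernel and cokernel
preserves this class \cite{MW,Br}.

Let $\iota:P\to Q$ be a morphism of groups. The crossed module
$\iota_*P\to Q$ {\em induced} from the identity crossed module of $P$ is the
initial object among crossed modules $\gamma:C\to Q$ equipped with a morphism
of groups $f:P\to C$ such that $\gamma f=\iota$. Such an $f$ automatically
preserves the action of $P$, by the second crossed module axiom.

\begin{blank}\label{cone}
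{\em(\cite{BH}; \cite[section 3]{BW})} The $2$-type of
$BQ\cup_{B\iota}\Gamma BP$ is that of the crossed module $\iota_*P\to Q$.
\end{blank}

For a simplicial group $\Delta$, the homology of $N\Delta$ in degree $i$ is
$\pi_i\Delta\cong\pi_{i+1}B\Delta$. The functor $N$ is exact, and
\begin{equation}\label{order}
|\Delta_k|=\prod_{i\le k}|N_i\Delta|^{\binom ki}.
\end{equation}
By an {\em $n$-truncated} simplicial group we mean one which is given only in
degrees $0,\dots,n$. Its groups $\pi_i$ are defined for $i<n$. They are
unchanged on factoring out a normal simplicial subgroup $K$ with $\pi_iK=0$
for all $i<n$. Taking the coskeleton, and then the usual Postnikov quotient,
gives the following.

\begin{blank}\label{trunc}
An $n$-truncated simplicial group $\Delta$ determines a simplicial group
$\Delta'$ with Moore complex
$$N_{n-1}\Delta/\partial N_n\Delta\to N_{n-2}\Delta\to\cdots\to N_0\Delta.$$
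If $F$ is a simplicial group, then a morphism from its $n$-truncation to
$\Delta$ gives a morphism $F\to\Delta'$, with the same effect on $\pi_i$ for
$i<n$.
\end{blank}

A simplicial group is {\em free} if it has a basis in each degree, and the
degeneracies take basis elements to basis elements. We write $\gamma_jR$ for
the lower central series of $R$, with $\gamma_1R=R$.

\begin{blank}\label{kan}
{\em(Kan \cite{K1,K2})} Let $X$ be a $CW$-complex with one vertex and $m_j$
cells of dimension $j$. Then $X\simeq BF$ for a free simplicial group $F$
with $m_{j+1}$ non-degenerate basis elements in degree $j$. For any free
simplicial group $R$, we have $\pi_i(R^{\rm ab})\cong H_{i+1}(BR)$.
\end{blank}

\begin{blank}\label{curtis}
{\em(Curtis \cite{C})} If $R$ is a connected free simplicial group, then
$\pi_i(\gamma_rR)=0$ for $i<\log r$.
\end{blank}

\section{Finite 2-types as mapping cones}

In this section we prove Theorem C. Let $G$ be a finite group of order $g$,
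and let $A$ be a finite $G$-module. We start from the standard construction
of a finite representative of a cohomology class.

Let $G$ act on $I=\Map(G,A)$ by $f^x(y)=f(xy)$. We embed $A$ in $I$ by
sending $a$ to the function $y\mapsto a^y$. This is a morphism of
$G$-modules.

\begin{prop}\label{shift}
Every class in $H^3(G,A)$ is the class of a crossed module $I\to E$, where
$E$ is an extension of $G$ by $I/A$.
\end{prop}

\begin{proof}
The module $I$ is coinduced, so the connecting morphism
$H^2(G,I/A)\to H^3(G,A)$ is an isomorphism. If $E$ is an extension of $G$ by
the module $I/A$, then $I\to I/A\to E$ is a crossed module, with $E$ acting
through $G$. Its 3-cocycle is obtained by lifting a factor set of $E$ to $I$
and taking the coboundary. So its class is, up to a fixed sign, the image of
the class of $E$ under the connecting morphism.
\end{proof}

We next enlarge $I$ to a perfect group.

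\begin{lem}\label{centre}
The abelian group $A$ is a central subgroup of a perfect group $S$ with
$|S|\le|A|^{15}$.
\end{lem}

\begin{proof}
By taking direct products we may assume that $A=\bz/k$. Let $S$ consist of
the $5\times5$ matrices over $\bz/k$ of block form
$$\begin{pmatrix}1&u&z\\0&x&v\\0&0&1\end{pmatrix},\qquad x\in SL_3(\bz/k).$$
Its order is at most $k^{15}$. It is generated by the elementary matrices
$e_{ij}$ with $i\le4$, $j\ge2$ and $i\ne j$. Each of these is the commutator
of $e_{il}$ and $e_{lj}$, for any $l\in\{2,3,4\}\setminus\{i,j\}$. The
element $e_{15}$ is central of order $k$.
\end{proof}

\begin{prop}\label{perfect}
Every class in $H^3(G,A)$ is the class of a crossed module $\mu:M\to Q$ with
$M$ perfect and $|M|\le|A|^{15g}$.
\end{prop}

\begin{proof}
Take $I\to E$ as in Proposition \ref{shift}, and write $\bar f$ for the image
in $E$ of $f\in I$. Put $M=\Map(G,S)$, with $G$ acting by translation. Then
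$M$ is perfect and contains $I$ as a central $G$-subgroup. Let $E$ act on $M$
through $G$.

The elements $(\bar f,f^{-1})$, for $f\in I$, form a subgroup $J$ of
$E\ltimes M$. It is normalised by $E$ and centralises $M$. Put
$Q=(E\ltimes M)/J$. Conjugation gives an action of $Q$ on $M$, and the
natural morphism $\mu:M\to Q$ is a crossed module.

An element of $M$ lies in $J$ exactly when it is $f^{-1}$ with $\bar f=1$. So
$\Ker\mu=A$. Also $\Cok\mu=E/(I/A)=G$. Since $\bar f$ and $f$ have the same
image in $Q$, the morphisms $I\to M$ and $E\to Q$ form a morphism of crossed
modules. It is the identity on $A$ and on $G$.
\end{proof}

For the following observation, compare the work of Farjoun and Segev
\cite{FS} on normal closures of morphisms.

\begin{prop}\label{induced}
If $\mu:M\to Q$ is a crossed module and $M$ is perfect, then $\mu_*M\cong M$
as crossed $Q$-modules.
\end{prop}

\begin{proof}
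Let $\gamma:C\to Q$ be a crossed module, and let $f:M\to C$ be a morphism of
groups with $\gamma f=\mu$. For $x\in Q$, the morphisms $m\mapsto f(m^x)$ and
$m\mapsto f(m)^x$ have the same composite with $\gamma$. They therefore
differ by a morphism from $M$ to the central subgroup $\Ker\gamma$. This is
trivial, because $M$ is perfect. Hence $f$ is a morphism of crossed
$Q$-modules, and so $M$, with its identity map, has the required universal
property.
\end{proof}

The first part of Theorem C follows from Propositions \ref{perfect} and
\ref{induced} and from \ref{cone}, with $P=M$. The second part is the next
result.

\begin{thm}\label{gs}
Let $\iota:P\to Q$ be a morphism of finite groups, let
$X=BQ\cup_{B\iota}\Gamma BP$, and let $g=|\pi_1X|$. If the prime $p$ divides
$|P^{\rm ab}|$, then $k=\dim(\pi_2X\otimes\ff_p)$ satisfies $k>g-2\sqrt g$.
\end{thm}

\begin{proof}
Cohomology is taken with coefficients in $\ff_p$. Let $N$ be the normal
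closure of $\iota P$ in $Q$. The universal cover $\wt X$ is $BN$ with $g$
cones on $BP$ attached. Up to homotopy it is therefore the mapping cone of a
map $B\Phi\to BN$, where $\Phi$ is the free product of $g$ copies of $P$.
Thus we have an exact sequence
$$0\to H^1(N)\to H^1(\Phi)\to H^2(\wt X)\to H^2(N)\to H^2(\Phi),$$
in which $H^2(\wt X)$ has dimension $k$.

It follows that the morphism $\wh\Phi\to\wh N$ of pro-$p$ completions is
surjective. If $J$ is its kernel, there is an exact sequence
$$0\to H^1(\wh N)\to H^1(\wh\Phi)\to H^1(J)^{\wh\Phi}\to H^2(\wh N)\to
H^2(\wh\Phi).$$
Completion does not change $H^1$, and $H^2(\wh N)\to H^2(N)$ is injective.
Comparing the two sequences gives $\dim H^1(J)^{\wh\Phi}\le k$. So $J$ is the
closed normal closure of $k$ elements \cite[I.4]{S}.

Now map each copy of $P$ onto a cyclic group of order $p$. We obtain a
quotient of the finite group $\wh N$ which has a pro-$p$ presentation with
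$g$ generators and $g+k$ relations, $g$ of the relations being $p$th powers.
A minimal presentation of this quotient has $d\ge g-k$ generators and at most
$d+k$ relations. If $d=0$, then $k\ge g$. Otherwise the Golod--Shafarevich
inequality \cite{S} gives $d+k>d^2/4$, and so $d<2+2\sqrt{k+1}$. Hence
$$g\le d+k<(1+\sqrt{k+1})^2,$$
which gives $k>g-2\sqrt g$.
\end{proof}

\begin{rem}{\em
The mapping cone $BC_{m^2}\cup\Gamma BC_m$ calculated in \cite{BW} has $g=m$
and $k=m-1$ for each prime dividing $m$. So Theorem \ref{gs} is
asymptotically best possible. It also shows that the first part of Theorem C
fails for soluble groups: a 2-type with $g\ge7$ and non-trivial cyclic
$\pi_2$ cannot be obtained from a soluble $P$.}
\end{rem}

\section{Classes with no small representative}

We now prove Theorem B(i). The examples come from doubly transitive groups,
and we assume the following throughout this section.

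\begin{quote}
The finite group $G$ acts doubly transitively on a set $\Omega$ of $u+1$
points. The stabiliser of a point is $H=U\rtimes T$, where $U$ acts regularly
on the other $u$ points and $T$ is the stabiliser of two points. The group
$T$ is cyclic, and is inverted by an element $w$ which exchanges these two
points. The odd prime $p$ divides $|T|$ and does not divide $u(u+1)$.
\end{quote}

\begin{lem}\label{coh}
We have $H^2(G,\ff_p)=0$ and $H^3(G,\ff_p)\cong\ff_p$.
\end{lem}

\begin{proof}
The order of $U$ is prime to $p$, so restriction gives
$H^*(H,\ff_p)\cong H^*(T,\ff_p)$. The index of $H$ is prime to $p$, so
$H^*(G,\ff_p)$ is the subring of stable elements \cite[III.10]{Br}. As
$G=H\cup HwH$ and $H\cap H^w=T$, these are the elements fixed by $w$. Each
$H^i(T,\ff_p)$ has dimension 1, and inversion acts by $-1,-1,1$ for
$i=1,2,3$.
\end{proof}

\begin{lem}\label{steinberg}
If $V$ is a simple $\ff_pG$-module with $H^2(G,V)\ne0$, then $\dim V=u$.
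\end{lem}

\begin{proof}
Write $T=T_p\times T'$, where $T_p$ is the Sylow $p$-subgroup. Restriction
embeds $H^2(G,V)$ in $H^2(H,V)\cong H^2(T_p,V^{UT'})$. So $V^{UT'}\ne0$. The
$p$-group $T_p$ fixes a non-zero vector of this space, and hence $V^H\ne0$.
Thus $V$ is a quotient of the permutation module $\ff_p\Omega$.

Since $p\nmid u+1$, we have $\ff_p\Omega=\ff_p\oplus W$, where $W$ is
self-dual of dimension $u$. By Lemma \ref{coh}, $V$ is not trivial. It is
therefore enough to show that $W$ is simple.

The group $U$ has two orbits on $\Omega$, so $\dim W^U=1$. A simple quotient
of $W$ has a non-zero vector fixed by $U$, namely the image of the point
fixed by $H$. By duality, and since $p\nmid u$, a simple submodule of $W$ has
such a vector too. Suppose a maximal submodule $W'$ of $W$ is non-zero. Then
both $W'$ and $W/W'$ have non-zero vectors fixed by $U$. Taking $U$-invariants
is exact, so $\dim W^U\ge2$, a contradiction.
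\end{proof}

\begin{thm}\label{lower}
Let $X$ be a $2$-type with $\pi_1X=G$, with $\pi_2X$ the trivial module
$\ff_p$, and with non-zero Postnikov invariant $\alpha$. If $\Delta$ is any
simplicial group with $B\Delta\simeq X$, then $|\Delta_0|\ge|G|\,p^u$. In
particular $|P|\ge|G|\,p^u$ for every crossed module $M\to P$ of class
$\alpha$.
\end{thm}

\begin{proof}
We may assume $\Delta_0$ is finite. The inclusion of the constant simplicial
group $\Delta_0$ in $\Delta$ gives a map $B\Delta_0\to X$, which induces a
surjection $\Delta_0\to G$. The class $\alpha$ pulls back to zero on $X$, and
hence on every subgroup of $\Delta_0$.

Let $E$ be a minimal subgroup of $\Delta_0$ which maps onto $G$, and let $K$
be the kernel of $E\to G$. By minimality, $K$ lies in every maximal subgroup
of $E$. So it lies in the Frattini subgroup, and is nilpotent. If $|K|$ were
prime to $p$, then $H^3(G,\ff_p)\to H^3(E,\ff_p)$ would be an isomorphism.
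Hence $p$ divides $|K|$, and $K/[K,K]K^p$ is a non-zero $\ff_pG$-module.

Let $V=K/K_0$ be a simple quotient of this module. The extension
$$1\to V\to E/K_0\to G\to1$$
does not split, again by the minimality of $E$. So $H^2(G,V)\ne0$, and
$|V|=p^u$ by Lemma \ref{steinberg}.
\end{proof}

\begin{example}{\em
Take $G=PSL_2(7)$ acting on the projective line, so that $u=7$ and $|T|=3$,
and take $p=3$. We obtain a 2-type whose homotopy groups have orders 168 and
3. Every crossed module $M\to P$ with this 2-type has
$|P|\ge168\cdot3^7=367416$.}
\end{example}

\begin{example}{\em
Let $q=27^j$ with $j$ odd. The Ree group $G={}^2G_2(q)$ has order
$q^3(q^3+1)(q-1)<q^7$. It has a doubly transitive action of the above kind,
with $u=q^3$ and $|T|=q-1$ \cite{R,W}. Since $q\equiv1\pmod{13}$, we may take
$p=13$. Lemma \ref{coh} provides a 2-type $X$ as in Theorem \ref{lower}, and
$$\sigma_n(X)\ge13^{\,q^3}\ge13^{\,|G|^{3/7}}.$$
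This proves Theorem B(i). The ratio of the orders of consecutive groups in
this family is bounded, which gives the lower bound for $s_n(t)$ stated in
the Introduction.}
\end{example}

\section{Small models by nilpotent methods}

The aim of this section is to prove Theorem A in the following more precise
form.

\begin{thm}\label{upper}
For each $n\ge2$ there is a constant $c$ such that every finite $n$-type has
a model $\Delta$ whose order has logarithm at most $(g\log2h)^c$. It may be
chosen so that the kernel of $\Delta\to\pi_0\Delta$ is nilpotent of class
less than $2^n$, and so that every prime dividing its order divides $gh$.
\end{thm}

Fix a finite $n$-type $X$, and put $G=\pi_1X$. If $h=1$, then the constant
simplicial group $G$ is a suitable model. So we assume $h\ge2$, and put
$\lambda=g\log2h\ge2$. In this section a {\em constant} is a number depending
only on $n$.

The method has three steps. We first find a free simplicial group for $X$
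whose ranks are polynomial in $\lambda$. Next we show that each lower central
quotient of its identity component has a contractible submodule with quotient
of small exponent. Finally we lift suitable multiples of these submodules to
normal subgroups, and factor them out one at a time.

\begin{lem}\label{homology}
There is a constant integer $a$ such that, for $1\le j\le n+1$, the group
$H_j(\wt X)$ is annihilated by $h^a$ and is generated by at most
$(\log2h)^a$ elements.
\end{lem}

\begin{proof}
We consider only reduced homology in degrees at most $n+1$. For a finite
abelian group $A$, that of $K(A,1)$ is annihilated by $|A|$. Suppose that of
$K(A,i)$ is annihilated by $m$. In the Serre spectral sequence of the path
fibration over $K(A,i+1)$, the terms $E^2_{s,t}$ with $0<t\le n+1$ are then
annihilated by $m$. The group $E^2_{j,0}$ has a filtration with at most $j$
quotients, each a subquotient of such a term. So the homology of $K(A,i+1)$
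is annihilated by $m^{n+1}$. The first assertion follows by applying the
spectral sequence to each of the at most $n-2$ fibrations in the Postnikov
tower of $\wt X$.

The groups $H_j(\wt X)$ are finite, so for the second assertion it is enough
to bound $\dim H_j(\wt X,\ff_p)$ independently of $p$. Write
$\pi_2X,\dots,\pi_nX$ as products of cyclic groups, at most $\log h$ in all.
For a finite cyclic group $C$ there is a fibration
$$K(\bz,i)\to K(C,i)\to K(\bz,i+1).$$
So the Poincar\'e series of $\wt X$ is bounded, coefficient by coefficient,
by a product of $s\le2\log h$ Poincar\'e series of spaces $K(\bz,i)$ with
$2\le i\le n+1$. These spaces have $CW$-models with one vertex and at most a
constant number $b$ of cells in each dimension up to $n+1$. Hence
$\dim H_j(\wt X,\ff_p)$ is at most the coefficient of $t^j$ in
$(1-bt)^{-s}$. This is at most $(bs)^j$, and so at most a constant power of
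$\log2h$.
\end{proof}

\begin{lem}\label{cells}
The space $X$ is homotopy equivalent to a $CW$-complex with one vertex and
finite skeleta, in which the number of cells of dimension at most $n+1$ is
bounded by a constant power of $\lambda$.
\end{lem}

\begin{proof}
Present $G$ by its multiplication table, with $g$ generators and $g^2$
relations. Wedge the presentation complex with one 2-sphere for each of at
most $\log h$ generators of $\pi_2X$. This gives a 2-connected map
$Y^2\to X$.

Suppose $Y^j\to X$ is $j$-connected, where $j\ge2$ and $Y^j$ is a finite
$j$-complex with $m_j$ cells of dimension $j$. Then
$\pi_{j+1}(X,Y^j)\cong H_{j+1}(\wt X,\wt Y^j)$. This group lies between
$H_{j+1}(\wt X)$ and $H_j(\wt Y^j)$ in an exact sequence, and
$H_j(\wt Y^j)$ is free abelian of rank at most $gm_j$. Attaching cells along
a least set of generators gives a $(j+1)$-connected map $Y^{j+1}\to X$, with
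$Y^{j+1}$ finite. For $j\le n$, Lemma \ref{homology} gives
$m_{j+1}\le gm_j+(\log2h)^a$.
\end{proof}

By \ref{kan} we may now write $X\simeq BF$, where $F$ is a free simplicial
group of finite rank in each degree. Let $R$ be the kernel of
$F\to\pi_0F=G$. Then $R$ is connected and $BR\simeq\wt X$. It is also free.
Indeed, the iterated degeneracies of a Schreier transversal of $R_0$ in $F_0$
are Schreier transversals in every degree, and the resulting Schreier bases
are preserved by degeneracies. As $R_i$ has index $g$ in $F_i$, there is a
number $\rho$, at most a constant power of $\lambda$, such that
\begin{equation}\label{rank}
R_i\text{ has rank at most }\rho\quad\text{for }i\le n.
\end{equation}

Put $m=h^a$ and $L^j=\gamma_jR/\gamma_{j+1}R$. Conjugation makes $L^j$ a
simplicial $G$-module. By the Magnus--Witt theorem,
$L^j\cong\Lie^j(R^{\rm ab})$, where $\Lie^j$ is the part of degree $j$ of the
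free Lie ring functor. In particular $L^j$ is free abelian of finite rank in
each degree.

\begin{lem}\label{lie}
For $i\le n$, the group $\pi_iL^j$ is annihilated by $m^j$.
\end{lem}

\begin{proof}
By \ref{kan} and Lemma \ref{homology}, $\pi_i(R^{\rm ab})$ is annihilated by
$m$ for $i\le n$. The Moore complex of $R^{\rm ab}$ is a direct sum of
elementary complexes of free abelian groups. Each summand which is non-zero
in some degree $\le n$ therefore has the form
$\bz\stackrel{k}{\to}\bz$ with $k\mid m$. Let $C$ be the simplicial abelian
group which corresponds to the sum of these summands under the Dold--Kan
equivalence.

The projection $R^{\rm ab}\to C$ is a split surjection, and is an isomorphism
in degrees $\le n$. The same holds after applying $\Lie^j$. Hence
$\pi_iL^j\cong\pi_i\Lie^j(C)$ for $i\le n$. Multiplication by $m$ on $NC$ is
chain homotopic to zero, so on $C$ it is simplicially homotopic to zero. A
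functor applied in each degree preserves simplicial homotopies, and $\Lie^j$
takes multiplication by $m$ to multiplication by $m^j$.
\end{proof}

\begin{lem}\label{acyclic}
There is a simplicial $G$-submodule $K^j$ of $L^j$, with all homotopy groups
zero, such that $L^j/K^j$ is annihilated by $g^2m^j$ in degrees $\le n$.
\end{lem}

\begin{proof}
Let $C$ be the Moore complex of $L^j$, and let $Z_i$ be its group of
$i$-cycles. This is a direct summand of the abelian group $C_i$. Summing the
$G$-conjugates of a projection gives a $G$-morphism $\tau:C_i\to Z_i$ which
is multiplication by $g$ on $Z_i$. Put $U_i=\Ker\tau$. Then $U_i\cap Z_i=0$.
Also $gx-\tau x\in U_i$ for all $x\in C_i$, so that
$gC_i\subseteq U_i\oplus Z_i$.

The groups $U_i\oplus\partial U_{i+1}$ form an exact $G$-subcomplex of $C$.
Let $K^j$ be the corresponding simplicial submodule. For $i\le n$, Lemma
\ref{lie} gives
$$gm^jZ_i\subseteq g\,\partial C_{i+1}\subseteq\partial U_{i+1}.$$
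Hence $g^2m^jC_i\subseteq U_i\oplus\partial U_{i+1}$. In degree $i$, the
module $L^j/K^j$ is a direct sum of terms of its Moore complex of degree at
most $i$. The result follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{upper}} Put $r=2^n$. From now on all
simplicial groups are $n$-truncated. Define integers
$$e_r=1,\qquad e_j=e_{j+1}^{\,r+1}\,g^2m^j\quad(1\le j<r).$$
We construct successive quotients $\Delta^r,\Delta^{r-1},\dots,\Delta^1$ of
$F/\gamma_rR$ with the following properties:
\begin{enumerate}
\item[(a)] $F\to\Delta^j$ induces an isomorphism on $\pi_i$ for $i<n$;
\item[(b)] the kernel of $F\to\Delta^j$ lies in $\gamma_jR$;
\item[(c)] the image of $\gamma_jR$ in $\Delta^j$ has exponent dividing
$e_j$.
\end{enumerate}
By \ref{curtis}, we may take $\Delta^r=F/\gamma_rR$.

Suppose $\Delta^{j+1}$ has been constructed. Let $\bar R$ be the image of $R$
in it, and put
$$D=\gamma_j\bar R,\qquad T=\gamma_{j+1}\bar R,\qquad e=e_{j+1}.$$
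By (b) and (c), $D/T=L^j$ and $T$ has exponent dividing $e$.

We claim that $x^{e^r}$ is central in $\bar R$ for every $x\in D$. Suppose
$y\in\bar R$ satisfies $[y,\bar R]\subseteq\gamma_s\bar R$, where $s\ge j+1$.
For $z\in\bar R$, the commutator $[y,z]$ lies in $T$ and is central modulo
$\gamma_{s+1}\bar R$. Therefore
$$[y^e,z]\equiv[y,z]^e=1\pmod{\gamma_{s+1}\bar R}.$$
We apply this $r$ times, starting from $y=x$ and $s=j+1$. Since
$\gamma_r\bar R=1$, the claim follows.

Let $E$ be the subgroup of $D$ generated by the $e^r$th powers, and let
$C=E^e$. These are verbal subgroups of $D$, so they are simplicial subgroups,
and are normal in $\Delta^{j+1}$. In each degree, $E$ is a finitely generated
abelian group. Its torsion subgroup is $E\cap T$, because $D/T$ is
torsion-free. As $E\cap T$ is annihilated by $e$, the group $C$ is
torsion-free. Thus $C\cap T=1$, and the projection $D\to L^j$ restricts to an
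isomorphism
$$C\cong e^{r+1}L^j$$
which is compatible with conjugation.

Let $K\subseteq C$ correspond to $e^{r+1}K^j$. Then $K$ is a normal
simplicial subgroup of $\Delta^{j+1}$. It is isomorphic to $K^j$, so
$\pi_iK=0$ for $i<n$. Put $\Delta^j=\Delta^{j+1}/K$. Property (a) follows,
and (b) holds because $K\subseteq D$. For $x\in D$ we have
$x^{e^{r+1}}\in C$, and $C/K$ is annihilated by $g^2m^j$ by Lemma
\ref{acyclic}. This gives (c), and completes the construction.

In $\Delta^1$, the image of $R$ is nilpotent of class less than $r$ and has
exponent dividing $e_1$. By (\ref{rank}), in each degree its $j$th lower
central quotient has at most $\rho^j$ generators. Hence
$$\log|\Delta^1_{n-1}|\le\log g+(\rho+\rho^2+\cdots+\rho^{r-1})\log e_1.$$
Now $e_1$ divides a constant power of $gh$, and $\log gh\le\lambda$. So the
right hand side is at most a constant power of $\lambda$.

Finally, let $\Delta$ be the simplicial group obtained from $\Delta^1$ by
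\ref{trunc}. The morphism $F\to\Delta$ is an isomorphism on $\pi_i$ for
$i<n$, by (a), and both sides have $\pi_i=0$ for $i\ge n$. So $\Delta$ is a
model of $X$. By (\ref{order}), its order divides $|\Delta^1_{n-1}|$, and so
involves only primes dividing $gh$. The morphism $F\to\Delta$ is surjective
on Moore complexes, and hence surjective. An element of $\Delta$ of degree at
least $n$ is determined by its faces, so $\gamma_rR$ has trivial image in
every degree. This gives the assertion on nilpotence.\hfill$\Box$

\section{Lower bounds by counting}

For simply connected spaces, Theorem A gives models whose order is
quasi-polynomial in $h$. We now show that polynomial order is not possible,
because there are too many Postnikov invariants.

\begin{lem}\label{count}
For each $n$ there is a constant $b$ such that, for all $N\ge2$, at most
$2^{b(\log N)^3}$ finite $n$-types have a model of order at most $N$.
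\end{lem}

\begin{proof}
By \ref{trunc}, the $n$-type is determined by the $n$-truncation of a model.
By (\ref{order}), this consists of $n+1$ groups of order at most $N^{2^n}$,
together with a bounded number of morphisms. The number of groups of order at
most $t$ is $2^{O((\log t)^3)}$ \cite{P}. Such a group has at most $\log t$
generators, so there are at most $2^{(\log t)^2}$ morphisms between two of
them.
\end{proof}

\noindent{\bf Proof of Theorem B(ii)} Let $k=\lfloor(n+1)/2\rfloor\ge2$, and
let $V$ be a vector space of dimension $d$ over $\ff_2$. Consider the spaces
whose only non-trivial homotopy groups are $\pi_2\cong\pi_{2k-1}\cong V$.
They are finite $n$-types with $\log h=2d$. Their homotopy types correspond
to the orbits of $GL(V)\times GL(V)$ on $H^{2k}(K(V,2),V)$.

The $d$ fundamental classes in $H^2(K(V,2),\ff_2)$ are algebraically
independent, as is seen by pulling back to a product of infinite complex
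projective spaces. Hence
$$\dim H^{2k}(K(V,2),V)\ge d\binom{d+k-1}{k}\ge\frac{d^{k+1}}{k!}.$$
So the logarithm of the number of orbits is at least $d^{k+1}/k!-2d^2$. By
Lemma \ref{count}, for large $d$ one of these spaces has $\log\sigma_n(X)$ at
least a positive constant times $d^{(k+1)/3}$. Since $k\ge n/2$, the result
follows.\hfill$\Box$

\medskip
The same argument applies to crossed modules.

\begin{cor}\label{abelian}
There are $\epsilon>0$ and $2$-types $X$ with $gh$ arbitrarily large, whose
homotopy groups are elementary abelian $2$-groups with trivial action, such
that $\log\sigma_2(X)\ge\epsilon(\log gh)^{4/3}$.
\end{cor}

\begin{proof}
With $V$ as above, $H^3(V,V)$ has dimension $d\binom{d+2}3\ge d^4/6$. Count
the orbits of $GL(V)\times GL(V)$, and apply Lemma \ref{count}.
\end{proof}

Two problems are left open. The first is to find the best exponents. For
2-types with $\pi_2$ of order 13, Theorem B(i) and Proposition \ref{shift}
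place the exponent of $g$ in $\log\sigma_2$ between $3/7$ and $1$. For simply
connected $n$-types, our lower bound for the exponent of $\log h$ is linear
in $n$, while our upper bound is exponential in $n$. The second problem
concerns soluble fundamental groups. The exponential lower bound uses simple
groups, and we do not know whether $\log\sigma_2(X)$ is bounded by a
polynomial in $\log gh$ when $\pi_1X$ is soluble, or even nilpotent.
Corollary \ref{abelian} shows that such a polynomial could not be linear.

\end{document}
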